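\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\Ind{\mathrm{Ind}}

\begin{document}

\title{Bernoulli extensions and the $L^1$ ergodic theorem\\ without spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be $\mathrm{PSL}_2(\mathbb{R})$ or, more generally, the connected isometry group of a real or complex hyperbolic space. We construct a free mixing action of $G$ that has no spectral gap and in which the ball averages of every integrable function converge almost everywhere. This gives a negative answer to a question of Bowen and Burton. A similar example is given for spherical averages on free groups. The proof rests on the fact that the weak type $(1,1)$ maximal inequality lifts from a factor whenever the orthogonal complement of the factor has spectral gap. We also show that spectral gap is equivalent to a stronger inequality, in which the measures of the exceptional sets are added up over all radii.
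\end{abstract}

\section{Introduction}

Pointwise ergodic theorems describe the averages of a function over growing pieces of a typical orbit. For a single transformation, Birkhoff's theorem applies to every integrable function. For groups of exponential growth more integrability may be needed. Ball averages on simple Lie groups converge almost everywhere for functions in $L^p$ with $p>1$ (see \cite{Ne}, \cite{NS97}, \cite{MNS}), and in rank one for functions in $L\log L$ \cite{BN}. The same holds for spheres of even radius in free groups (see \cite{NS94}, \cite{Bu}).

These theorems do not extend to $L^1$. Building on an example of Ornstein \cite{Or}, Tao \cite{Ta} found a counterexample for the free group, and Bowen and Burton \cite{BB} found one for $\mathrm{PSL}_2(\mathbb{R})$. Neither action has spectral gap. This led Bowen and Burton to ask whether spectral gap is the dividing line \cite[Section 10]{BB}. In particular, they asked whether the $L^1$ ergodic theorem has to fail in every ergodic action of $\mathrm{PSL}_2(\mathbb{R})$ that has no spectral gap.

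We show that it does not have to fail, even if the action is assumed to be free. The example is explicit. Take a cocompact lattice with a homomorphism onto $\ZZ$, let it act on the circle through an irrational rotation, multiply this action by a Bernoulli shift, and induce. The construction works for the isometry groups of all real and complex hyperbolic spaces. Up to local isomorphism these are the only simple Lie groups for which the question arises, since the others have property (T).

The rotation produces almost invariant functions, and the ball averages on it are controlled by the classical maximal ergodic theorem. The Bernoulli shift makes the action free. Its contribution to the averages is exponentially small in $L^2$, and the main work is to turn this into an estimate in $L^1$. For this we replace balls by the distributions of a random walk that moves with constant speed, and we apply a version of the {\it filling scheme} of Chacon and Ornstein \cite{CO} to this walk. The outcome is a general statement: the maximal inequality passes from an action to any extension that has spectral gap relative to it.

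When the factor is a single point, this statement shows that spectral gap implies the $L^1$ theorem. In fact it implies a summed form of the maximal inequality, and for that form the converse is true. We do not obtain a characterization of all actions that satisfy the ordinary maximal inequality.

In the last section we carry the example over to free groups, where the walk with constant speed is the non-backtracking walk on the tree.

\section{Ball averages and spectral gap}

Let $\HH$ be a real or complex hyperbolic space of real dimension at least two, and let $G$ be the identity component of its isometry group. Fix $o\in\HH$, let $K$ be its stabilizer, and put $|g|=d(go,o)$ and $B_t=\{g\in G:|g|\leq t\}$. We write $m$ for a Haar measure on the unimodular group $G$ and $m_K$ for the Haar probability measure on $K$. There is $h>0$ such that both $m(B_t)$ and $m(B_t\setminus B_{t-1})$ are within constant factors of $e^{ht}$ for $t\geq 1$. Let $\beta_t$ be the uniform probability measure on $B_t$, and for an integer $n\geq 1$ let $\sigma_n$ be the uniform probability measure on $B_n\setminus B_{n-1}$.

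An {\it action} is a measure preserving Borel action on a standard probability space $(X,\nu)$. It is {\it free} if almost every point has trivial stabilizer. For a measure $\alpha$ on $G$ we write
\[\pi(g)f(x)=f(g^{-1}x),\qquad \pi(\alpha)f=\int\pi(g)f\,d\alpha(g),\]
so that $\pi(\alpha*\alpha')=\pi(\alpha)\pi(\alpha')$. A unitary representation {\it has spectral gap} if it has no almost invariant unit vectors. An action has spectral gap if this holds for the space $L^2_0(X)$ of functions with integral zero. The letters $C,c,\delta$ denote positive constants that may change from line to line. They may depend on the group and on the action.

\begin{definition}
Let $Mf=\sup_{t\geq 1}\pi(\beta_t)|f|$. An action satisfies the {\em maximal inequality} if
\[\nu\{Mf>\lambda\}\leq C\|f\|_1/\lambda\qquad\text{for all } f\in L^1(X),\ \lambda>0.\]
\end{definition}

In an ergodic action, $\pi(\beta_t)f\to\int f\,d\nu$ almost everywhere for every $f\in L^2(X)$ (see \cite{Ne}, \cite{NS97}, \cite{MNS}). If the maximal inequality holds, then the usual approximation argument extends this convergence to all of $L^1(X)$. Our main result is the following.

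\begin{theorem}\label{main}
The group $G$ has a free mixing action without spectral gap that satisfies the maximal inequality. In this action
\[\lim_{t\to\infty}\pi(\beta_t)f(x)=\int f\,d\nu\]
for every $f\in L^1(X)$ and almost every $x\in X$.
\end{theorem}

The action is built as an extension of a simpler one. If $Y$ is a factor of $X$, we regard $L^2(Y)$ as a subspace of $L^2(X)$ and denote the corresponding conditional expectation by $E$. It commutes with every $\pi(g)$.

\begin{theorem}\label{ext}
Let $Y$ be a factor of an action $X$ of $G$, and assume that $L^2(X)\ominus L^2(Y)$ has spectral gap. Then there is a constant $C$ such that
\begin{equation}\label{summed}
\sum_{n\geq 1}\nu\bigl\{\pi(\sigma_n)f>C\,M(Ef)+\lambda\bigr\}\leq C\|f\|_1/\lambda
\end{equation}
for all $0\leq f\in L^1(X)$ and $\lambda>0$. In particular, if $Y$ satisfies the maximal inequality, then so does $X$.
\end{theorem}

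By Theorem \ref{main}, the maximal inequality does not detect spectral gap. The sum in (\ref{summed}) does.

\begin{corollary}\label{char}
An ergodic action of $G$ has spectral gap if and only if there is a constant $C$ such that
\begin{equation}\label{summed2}
\sum_{n\geq 1}\nu\{\pi(\sigma_n)f>\lambda\}\leq C\|f\|_1/\lambda
\end{equation}
whenever $0\leq f\in L^1(X)$ and $\lambda>C\|f\|_1$.
\end{corollary}

Theorem \ref{ext} and Corollary \ref{char} are proved in Section \ref{walk}, and Theorem \ref{main} in Section \ref{example}.

\section{A filling scheme for Markov operators}

A {\it Markov operator} on a probability space $(X,\nu)$ is a positive linear operator on $L^1(X)$ that fixes the constants and preserves the integral. Its adjoint is again a Markov operator. In the next lemma $P$ is one step of a walk and $Q$ is a local smoothing through which the walk is observed.

\begin{lemma}\label{filling}
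Let $P$ and $Q$ be Markov operators that commute with a conditional expectation $E$. Assume that there are numbers $\varepsilon_j\geq 0$ with $S=\sum_{j\geq 1}\varepsilon_j<\infty$ such that
\begin{equation}\label{hyp}
\bigl\|(I-E)QP^j(u\cdot Q^*\tau)\bigr\|_2\leq\varepsilon_j\,\|\tau\cdot Qu\|_2
\end{equation}
for all $j\geq 1$, all bounded $u\geq 0$ and all measurable $0\leq\tau\leq 1$. Then for $0\leq f\in L^1(X)$ and $\lambda>0$ we have
\[\sum_{n\geq 0}\nu\bigl\{QP^nf>QP^nEf+2\lambda\bigr\}\leq(1+S^2)\|f\|_1/\lambda.\]
\end{lemma}

\begin{proof}
By monotone convergence and Fatou's lemma we may assume that $f$ is bounded. We let the mass $f$ move according to $P$, and before each step we remove a part whose smoothed density is at most $\lambda$. Put $u_0=f$ and define recursively
\[\tau_n=\min(1,\lambda/Qu_n),\qquad s_n=u_n\cdot Q^*\tau_n,\qquad u_{n+1}=P(u_n-s_n),\]
with $\tau_n=1$ where $Qu_n=0$. Then $0\leq s_n\leq u_n$. The function $r_n=\tau_n\cdot Qu_n=\min(Qu_n,\lambda)$ has the same integral as $s_n$, namely $\int u_n-\int u_{n+1}$. Hence $\sum_n\int r_n\leq\|f\|_1$. Since $0\leq r_n\leq\lambda$, and $r_n=\lambda$ on $\{Qu_n>\lambda\}$, we get
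\begin{equation}\label{mass}
\sum_n\nu\{Qu_n>\lambda\}\leq\|f\|_1/\lambda,\qquad \sum_n\|r_n\|_2^2\leq\lambda\|f\|_1.
\end{equation}

By induction $P^nf=u_n+\sum_{i<n}P^{n-i}s_i$. Let $v_n=\sum_{i<n}QP^{n-i}s_i$. Then $v_n\leq QP^nf$, so $Ev_n\leq QP^nEf$, and
\[QP^nf=Qu_n+v_n\leq Qu_n+QP^nEf+(I-E)v_n.\]
By (\ref{hyp}) we have $\|(I-E)v_n\|_2\leq\sum_{i<n}\varepsilon_{n-i}\|r_i\|_2$. Young's inequality for sequences and (\ref{mass}) give
\[\sum_n\|(I-E)v_n\|_2^2\leq S^2\lambda\|f\|_1.\]
Thus $\sum_n\nu\{(I-E)v_n>\lambda\}\leq S^2\|f\|_1/\lambda$ by Chebyshev's inequality. Adding the first bound in (\ref{mass}) proves the lemma.
\end{proof}

For $Q=I$, condition (\ref{hyp}) holds with $\varepsilon_j$ equal to the norm of $P^j$ on the kernel of $E$ in $L^2(X)$. This case will be enough for free groups.

\section{A random walk along horospheres}\label{walk}

To prove Theorem \ref{ext} we need a walk whose distance from the origin after $n$ steps is $n+O(1)$, together with a smoothing for which (\ref{hyp}) holds.

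Let $a\in G$ be a transvection of length one along a geodesic through $o$, and let $Z$ be its centralizer. Let $N$ and $\bar N$ be the horospherical subgroups for which $a^{-j}\xi a^j\to e$ and $a^j\bar\xi a^{-j}\to e$ as $j\to\infty$, where $\xi\in N$ and $\bar\xi\in\bar N$. The convergence is exponentially fast on compact sets. By the Bruhat decomposition, multiplication maps $\bar N\times Z\times N$ diffeomorphically onto an open subset of $G$.

Fix smooth, compactly supported probability densities on $N$, $\bar N$ and $Z$. Let $\xi_1,\xi_2,\ldots\in N$, $\bar\xi_0,\bar\xi_1,\ldots\in\bar N$ and $z\in Z$ be random elements with these densities, and let $k\in K$ be uniform. All of them are independent. Put
\[y_j=(a^{1-j}\xi_ja^{j-1})\cdots(a^{-1}\xi_2a)\,\xi_1,\qquad
\bar y=\bar\xi_0\,(a\bar\xi_1a^{-1})(a^2\bar\xi_2a^{-2})\cdots.\]
In a left invariant Riemannian metric the lengths of the factors are bounded by a geometric series. So the infinite product converges, and all partial products lie in a fixed compact set.

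Let $\mu$ be the law of $a\xi_1$ and let $\eta$ be the law of $k\bar yz$. Both have compact support.

\begin{lemma}\label{factor}
There is $R>0$ such that for every $j\geq 1$ we can write
\[\eta*\mu^{*j}=m_K*\alpha_j*\omega_j.\]
Here $\alpha_j$ is a probability measure on $\{g:j-R\leq|g|\leq j+R\}$, and $\omega_j$ is a probability measure on $B_R$ whose density is smooth on $G$. Each derivative of this density is bounded uniformly in $j$.
\end{lemma}

\begin{proof}
The measure $\mu^{*j}$ is the law of $a\xi_j\cdots a\xi_1=a^jy_j$. Write $\bar y=\bar y_j\,a^j\bar y'a^{-j}$, where $\bar y_j$ is the product of the first $j$ factors. Then $\bar y'$ has the law of $\bar y$ and is independent of $\bar y_j$. Since $z$ commutes with $a$,
\[k\bar yz\cdot a^jy_j=k\cdot(\bar y_ja^j)\cdot(\bar y'zy_j).\]
The three factors on the right are independent. Let $\alpha_j$ and $\omega_j$ be the laws of the last two. The claims about supports follow from $|a^j|=j$.

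The density of $y_j$ on $N$ is an average of left translates of the density of $\xi_1$ by elements of a fixed compact set. Hence it is smooth, with bounds independent of $j$. In the same way $\bar y'$ has a smooth density on $\bar N$. In Bruhat coordinates the density of $\omega_j$ is the product of the densities of $\bar y'$, $z$ and $y_j$ with a fixed smooth Jacobian. It is supported in a fixed compact subset of the open cell, and this gives the last claim.
\end{proof}

\begin{lemma}\label{compare}
Let $L=2R+3$ and $\kappa_n=\eta*\mu^{*n}*\beta_L$. Then for all $n\geq 1$
\[c\,\sigma_n\leq\kappa_n\leq C\,\beta_{n+2R+L}.\]
\end{lemma}

\begin{proof}
By Lemma \ref{factor}, $\kappa_n$ is an average of measures $m_K*\delta_g*\beta_L$ with $\bigl||g|-n\bigr|\leq 2R$. It is enough to prove the bounds for these.

Let $p_\ell(r,r')$ be the probability that independent uniform points on the spheres of radii $r$ and $r'$ about $o$ are within distance $\ell$. Since $K$ is transitive on spheres, $m_K*\delta_g*\beta_L$ has density $p_L(|g|,|x|)/m(B_L)$ at $x\in G$. Moving one point radially, and using Fubini's theorem, we see that
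\[p_\ell(r,r')\leq p_{\ell+|r-r''|}(r'',r'),\qquad \int_Gp_\ell(|y|,r')\,dm(y)=m(B_\ell).\]

Let $n-1\leq|x|\leq n$. By the integral formula with $\ell=1$, there is $r''$ within distance one of $|x|$ such that $p_1(r'',|x|)\geq m(B_1)/m(B_{n+1})$. As $\bigl||g|-r''\bigr|\leq L-1$, we obtain $p_L(|g|,|x|)\geq ce^{-hn}$. This is the lower bound.

For any $x$, integration over $|g|<|y|\leq|g|+1$ gives
\[p_L(|g|,|x|)\;m(B_{|g|+1}\setminus B_{|g|})\leq m(B_{L+1}).\]
So the density is at most $Ce^{-hn}$. It vanishes outside $B_{n+2R+L}$, which gives the upper bound.
\end{proof}

We use exponential decay of matrix coefficients in the following form (see \cite{KS} and \cite[Section 2.4]{KM}). Let $\Upsilon=1-\sum_i W_i^2$, where the $W_i$ form an orthonormal basis of the Lie algebra of $K$. If a unitary representation $\rho$ of $G$ has spectral gap, then there are $C,\delta>0$ and $l\in\mathbb{N}$ such that
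\[|\langle\rho(g)v,w\rangle|\leq Ce^{-\delta|g|}\,\|\Upsilon^lv\|\,\|\Upsilon^lw\|\]
for all smooth vectors $v,w$. Taking the supremum over smooth $K$-fixed unit vectors $w$ gives
\begin{equation}\label{decay}
\|\rho(m_K)\rho(g)v\|\leq Ce^{-\delta|g|}\,\|\Upsilon^lv\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ext}]
We check (\ref{hyp}) for $P=\pi(\mu)$ and $Q=\pi(\eta)$. Let $s=u\cdot Q^*\tau$ and $r=\tau\cdot Qu$. For $w\in G$ put $F_w=\tau\cdot\pi(w)u\geq 0$. Since $Q^*\tau(x)=\int\tau(wx)\,d\eta(w)$, we have
\[s=\int\pi(w^{-1})F_w\,d\eta(w),\qquad r=\int F_w\,d\eta(w).\]
There is $R'$ such that $\beta_R*\delta_{w^{-1}}\leq C\beta_{R'}$ for all $w$ in the support of $\eta$. Hence $0\leq\pi(\beta_R)s\leq C\pi(\beta_{R'})r$, and so
\[\|\pi(\beta_R)s\|_2\leq C\|r\|_2.\]

The vector $v=(I-E)\pi(\omega_j)s$ is a smooth vector of $L^2(X)\ominus L^2(Y)$. We have $\Upsilon^lv=(I-E)\pi(\omega_j')s$, where the signed measure $\omega_j'$ is obtained by differentiating the density of $\omega_j$. Lemma \ref{factor} gives $|\omega_j'|\leq C\beta_R$. As $s\geq 0$, it follows that
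\[\|\Upsilon^lv\|_2\leq C\|\pi(\beta_R)s\|_2\leq C\|r\|_2.\]
By Lemma \ref{factor} and (\ref{decay}),
\[\|(I-E)QP^js\|_2=\|\pi(m_K)\pi(\alpha_j)v\|_2\leq Ce^{-\delta j}\|r\|_2.\]
This is (\ref{hyp}) with a summable sequence.

Now apply Lemma \ref{filling} to $\pi(\beta_L)f$. It gives
\[\sum_{n\geq 1}\nu\bigl\{\pi(\kappa_n)f>\pi(\kappa_n)Ef+2\lambda\bigr\}\leq C\|f\|_1/\lambda.\]
By Lemma \ref{compare} we have $\pi(\kappa_n)f\geq c\,\pi(\sigma_n)f$ and $\pi(\kappa_n)Ef\leq C\,M(Ef)$. After rescaling $\lambda$ this is (\ref{summed}).

Finally, $\beta_t\leq C\beta_{\lceil t\rceil}$ for $t\geq 1$, and $\beta_n$ is a convex combination of $\sigma_1,\ldots,\sigma_n$. So $Mf\leq C\sup_n\pi(\sigma_n)f$ for $f\geq 0$. By (\ref{summed}),
\[\nu\Bigl\{\sup_n\pi(\sigma_n)f>2\lambda\Bigr\}\leq\nu\{C\,M(Ef)>\lambda\}+C\|f\|_1/\lambda.\]
If $Y$ satisfies the maximal inequality, then the first term on the right is at most $C\|f\|_1/\lambda$ as well.
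\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
If the action has spectral gap, apply Theorem \ref{ext} with $Y$ a single point. Then $M(Ef)=\|f\|_1$, and (\ref{summed2}) follows.

Suppose that there is no spectral gap, and write $\partial A=\int\nu(gA\triangle A)\,d\beta_1(g)$. The self-adjoint Markov operator $\pi(\beta_1)$ has $1$ in its spectrum on $L^2_0(X)$. By Cheeger's inequality \cite{LS} there are sets with $0<\nu(A_i)\leq 1/2$ and $\partial A_i/\nu(A_i)\to 0$.

Such sets can be found with measure below any prescribed positive bound. This is clear if $\liminf\nu(A_i)=0$. Otherwise pass to a subsequence along which $1_{A_i}$ converges weakly. The limit is fixed by $\pi(\beta_1)$, so by ergodicity it is a constant $b\in(0,1/2]$. For fixed $p$ and rapidly increasing indices, the set $A_{i_1}\cap\dots\cap A_{i_p}$ has measure close to $b^p$. Its boundary is at most $\partial A_{i_1}+\dots+\partial A_{i_p}$, which is as small as we like.

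Assume now that (\ref{summed2}) holds with constant $C_0$, and fix an integer $T>4C_0$. Each $\sigma_n$ is bounded by a multiple of $\beta_1^{*(n+1)}$, and $g\mapsto\nu(gA\triangle A)$ is subadditive. So we can choose $A$ with $0<\nu(A)<1/(2C_0)$ and
\[\int\nu(gA\triangle A)\,d\sigma_n(g)\leq\nu(A)/4\qquad(1\leq n\leq T).\]
For each such $n$, Markov's inequality shows that $\pi(\sigma_n)1_A>1/2$ on at least half of $A$. Then (\ref{summed2}) with $f=1_A$ and $\lambda=1/2$ gives $T\nu(A)/2\leq 2C_0\nu(A)$, a contradiction.
\end{proof}

\section{Rotations and Bernoulli extensions}\label{example}

The group $G$ contains a torsion-free cocompact lattice $\Gamma$ with a surjective homomorphism $\phi:\Gamma\to\ZZ$. In $\mathrm{PSL}_2(\mathbb{R})$ any closed surface group will do. In general, cocompact lattices with positive first Betti number were constructed by Millson \cite{Mi} in the real case and by Kazhdan \cite{Ka} in the complex case, and we may pass to a torsion-free subgroup of finite index.

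We need a uniform bound on the distribution of $\phi$ over a ball.

\begin{lemma}\label{count}
For all $t\geq 1$ and $k\in\ZZ$,
\[\#\{\gamma\in\Gamma:\ |\gamma|\leq t,\ \phi(\gamma)=k\}\leq Ce^{ht}\,\frac{\sqrt t}{t+k^2}.\]
\end{lemma}

The proof uses twisted Laplacians, as in the work of Phillips and Sarnak \cite{PS} and Katsuda and Sunada \cite{KaSu} on homology classes of geodesics. We separate the Fourier estimate, since it is used again in the last section. Estimates of this kind were applied to convolution powers on $\ZZ$ by Bellow and Calder\'on \cite{BC}.

\begin{lemma}\label{fourier}
Let $J\subset(-\pi,\pi)$ be a compact interval with $0$ in its interior, and let $\chi$ be a smooth function supported in $J$. Let $s:J\to[0,s_0]$ be smooth, with $s(0)=0$ and $s(\theta)\geq c\theta^2$. For $t\geq 1$ let $\psi_t$ be a smooth function on $[0,s_0]$ such that
\begin{equation}\label{psi}
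|\psi_t^{(j)}(s)|\leq Ct^je^{-cst}\qquad(j=0,1,2).
\end{equation}
Assume that $p_t:\ZZ\to[0,\infty)$ vanishes for $|k|>Ct$ and that, uniformly for $|\theta|\leq\pi$,
\[\sum_kp_t(k)e^{ik\theta}=\chi(\theta)\psi_t(s(\theta))+O(e^{-\delta t}).\]
Then $p_t(k)\leq C\sqrt t/(t+k^2)$.
\end{lemma}

\begin{proof}
Let $F_t(\theta)=\chi(\theta)\psi_t(s(\theta))$. Since $s$ has a minimum at $0$, we have $|s'(\theta)|\leq C|\theta|$. Therefore
\[|F_t(\theta)|\leq Ce^{-ct\theta^2},\qquad |F_t''(\theta)|\leq C(t+t^2\theta^2)e^{-ct\theta^2}.\]
The integrals of these bounds are $O(t^{-1/2})$ and $O(t^{1/2})$. Integrating by parts twice, we find that the $k$th Fourier coefficient of $F_t$ has absolute value at most $C\min(t^{-1/2},t^{1/2}k^{-2})$. The error term contributes $O(e^{-\delta t})$, which is $O(\sqrt t/(t+k^2))$ for $|k|\leq Ct$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Let $\mathcal{H}_\theta$ be the Hilbert space of functions on $\HH$ that satisfy $u(\gamma x)=e^{i\theta\phi(\gamma)}u(x)$ and are square integrable on a fundamental domain. Let $\mathcal{A}_t$ be the operator that averages over balls of radius $t$ in $\HH$. Let $\iota$ be the indicator of the unit ball about $o$, and put
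\[v_\theta(x)=\sum_\gamma e^{i\theta\phi(\gamma)}\iota(\gamma^{-1}x).\]
Then $v_\theta\in\mathcal{H}_\theta$ and $\|v_\theta\|\leq\|v_0\|$. Unfolding gives
\[\langle\mathcal{A}_tv_\theta,v_\theta\rangle=\sum_\gamma w_t(\gamma)e^{i\theta\phi(\gamma)},\qquad
w_t(\gamma)=\int_\HH\iota\cdot\mathcal{A}_t(\iota\circ\gamma^{-1})\geq 0.\]
We have $w_t(\gamma)\geq ce^{-ht}$ for $|\gamma|\leq t-2$, and $w_t(\gamma)=0$ for $|\gamma|>t+2$. It is therefore enough to verify the assumptions of Lemma \ref{fourier} for $p_t(k)=\sum_{\phi(\gamma)=k}w_t(\gamma)$. Since $\Gamma$ is cocompact, $|\phi(\gamma)|\leq C(1+|\gamma|)$, so the condition on the support holds.

Let $\Delta\geq 0$ be the Laplacian and let $b$ be a Busemann function with $b(o)=0$. Then $\Delta e^{-sb}=s(h-s)e^{-sb}$. By the mean value property, $\mathcal{A}_t$ multiplies every eigenfunction with eigenvalue $s(h-s)$ by
\[\psi_t(s)=(\mathcal{A}_te^{-sb})(o).\]
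Every nonnegative eigenvalue has this form with $s\in[0,h/2]$ or $\mathrm{Re}\,s=h/2$, and $|\psi_t(s)|\leq\psi_t(\mathrm{Re}\,s)$. The average of $e^{-hb/2}$ over the sphere of radius $r$ is the Harish-Chandra function, which is at most $C(1+r)e^{-hr/2}$. Hence $\psi_t(h/2)\leq Ce^{-\delta t}$. Jensen's inequality gives
\[\psi_t(s)\leq\psi_t(h/2)^{2s/h}\leq Ce^{-cst}\qquad(0\leq s\leq h/2).\]
Since $|b|\leq t$ on the ball of radius $t$, differentiation under the integral yields (\ref{psi}).

Let $\lambda_0(\theta)\leq\lambda_1(\theta)\leq\dots$ be the eigenvalues of $\Delta$ on $\mathcal{H}_\theta$. Let $\varpi$ be the harmonic one-form on the closed manifold $\Gamma\backslash\HH$ that represents $\phi$. Multiplication by $\exp(-i\theta\int_o^x\varpi)$ turns $\Delta$ into the analytic family $(d+i\theta\varpi)^*(d+i\theta\varpi)$ on $L^2(\Gamma\backslash\HH)$, and turns $v_\theta$ into an analytic family of vectors. So the eigenvalues are continuous in $\theta$. Near $0$ the lowest one is simple and depends analytically on $\theta$, as does its spectral projection. Second order perturbation theory gives (see \cite{PS}, \cite{KaSu})
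\[\lambda_0(\theta)=\frac{\|\varpi\|_2^2}{\mathrm{vol}(\Gamma\backslash\HH)}\,\theta^2+O(|\theta|^3).\]
For $0<|\theta|\leq\pi$ the space $\mathcal{H}_\theta$ contains no nonzero constant, because $\phi$ is onto. Thus $\lambda_0(\theta)>0$ for these $\theta$.

It follows that $\lambda_1(\theta)$ is bounded away from zero on $[-\pi,\pi]$, and so is $\lambda_0(\theta)$ outside any neighborhood of $0$. On a small interval $J$ about $0$, define $s(\theta)\in[0,h/2)$ by $\lambda_0=s(h-s)$. Let $\chi$ be the squared norm of the projection of $v_\theta$ to the lowest eigenspace, multiplied by a smooth cutoff that is supported in $J$ and equals $1$ near $0$. Expanding $v_\theta$ in eigenfunctions, we obtain
\[\langle\mathcal{A}_tv_\theta,v_\theta\rangle=\chi(\theta)\psi_t(s(\theta))+O(e^{-\delta t}).\]
Lemma \ref{fourier} now applies.
\end{proof}

For an action of $\Gamma$ on a probability space $W$, the induced action $\Ind(W)$ is the quotient of $G\times W$ by the relation $(g\gamma,w)\sim(g,\gamma w)$, with $G$ acting on the left. We identify it with $D\times W$, where $D$ is a bounded Borel fundamental domain for $G/\Gamma$, and we normalize $m(D)=1$. Fix an irrational number $\vartheta$ and let $\Gamma$ act on $\TT=\mathbb{R}/\ZZ$ by $\gamma w=w+\phi(\gamma)\vartheta$.

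\begin{lemma}\label{base}
The action $Y=\Ind(\TT)$ is ergodic, has no spectral gap, and satisfies the maximal inequality.
\end{lemma}

\begin{proof}
The rotation is ergodic and $\phi$ is onto, so $Y$ is ergodic. Choose nonzero integers $n_i$ with $n_i\vartheta\to 0$ modulo $1$. The functions $F_i(g,w)=\exp(2\pi\sqrt{-1}\,n_iw)$ on $D\times\TT$ are unit vectors with integral zero. An element of a compact set $U\subset G$ changes the second coordinate by $\phi(\gamma)\vartheta$, where $\gamma$ lies in a finite set depending only on $U$. Hence the $F_i$ are almost invariant.

Let $0\leq F\in L^1(Y)$ and put $f(w)=\int_DF(g,w)\,dm(g)$, so that $\|f\|_1=\|F\|_1$. For $g_0\in D$, the set $B_tg_0$ is covered by the translates $D\gamma$ with $|\gamma|\leq t+C$. By Lemma \ref{count},
\[\pi(\beta_t)F(g_0,w)\leq\frac1{m(B_t)}\sum_{|\gamma|\leq t+C}f(\gamma w)\leq C\sum_{k\in\ZZ}\frac{\sqrt t}{t+k^2}\,f(w+k\vartheta).\]
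The weights $\sqrt t/(t+k^2)$ are even in $k$, decrease in $|k|$, and have sum at most $1+\pi$. So they are a nonnegative combination, of bounded total mass, of uniform distributions on symmetric intervals. Therefore
\[MF(g_0,w)\leq C\sup_{n\geq 0}\frac1{2n+1}\sum_{|k|\leq n}f(w+k\vartheta).\]
The maximal ergodic theorem for the rotation completes the proof.
\end{proof}

The action $Y$ is not free, since the kernel of $\phi$ acts trivially on $\TT$. To make it free we use the well-known description of the Koopman representation of a Bernoulli shift (see \cite{KT}, \cite{LN}).

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega=[0,1]^\Gamma$ with the product measure and the shift action, and let $X=\Ind(\TT\times\Omega)$. The stabilizer of a point of $X$ is conjugate to a subgroup of the stabilizer of its $\Omega$-coordinate in $\Gamma$. So the action is free. It has $Y$ as a factor, and thus it has no spectral gap.

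Take an orthonormal basis of $L^2[0,1]$ that contains the constant $1$. The nonconstant finite products of basis functions in distinct coordinates form an orthonormal basis $\mathcal{B}$ of $L^2_0(\Omega)$. The stabilizer of such a product preserves a finite nonempty subset of $\Gamma$. It is therefore finite, and hence trivial. So $\Gamma$ permutes the summands of
\[L^2(\TT\times\Omega)\ominus L^2(\TT)=\bigoplus_{e\in\mathcal{B}}L^2(\TT)\otimes e\]
freely, and this representation is a multiple of $\ell^2(\Gamma)$. Its induced representation $L^2(X)\ominus L^2(Y)$ is a multiple of $L^2(G)$. Since $G$ is not amenable, it has spectral gap.

In particular every invariant function on $X$ belongs to $L^2(Y)$, so $X$ is ergodic. By the Howe--Moore theorem \cite{HM}, every ergodic action of $G$ is mixing. Lemma \ref{base} and Theorem \ref{ext} show that $X$ satisfies the maximal inequality. As noted in Section 2, this gives convergence almost everywhere for every integrable function.
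\end{proof}

\section{Spherical averages on free groups}

We close with the discrete version of the example, in the setting of \cite{Ta}. Let $\Gamma$ now be a free group of finite rank at least two, and let $\Sigma$ consist of the free generators and their inverses. Put $d=|\Sigma|$ and $q=d-1$. In this section $\sigma_n$ is the uniform probability measure on the words of length $n$. Let $\phi:\Gamma\to\ZZ$ send the first generator to $1$ and the other generators to $0$, and let $\Gamma$ act on $\TT$ through $\phi$ as before.

\begin{theorem}
The action of $\Gamma$ on $X=\TT\times[0,1]^\Gamma$ is free and ergodic and has no spectral gap. For every $f\in L^1(X)$ we have $\pi(\sigma_n)f\to\int f\,d\nu$ almost everywhere.
\end{theorem}

Averaging over spheres in the $d$-regular tree is a polynomial in the adjacency operator. As computed in \cite[Section 3]{BSV}, the absolute value of this polynomial on the spectrum $[-2\sqrt q,2\sqrt q]$ is largest at $2\sqrt q$, where it equals
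\[\rho_n=(n+1-2n/d)\,q^{-n/2}.\]
So $\rho_n$ is the norm of $\sigma_n$ in the regular representation.

\begin{proof}
As in the proof of Theorem \ref{main}, the space $\mathcal{H}=L^2(X)\ominus L^2(\TT)$ is a multiple of $\ell^2(\Gamma)$. The first sentence of the theorem follows as before.

Following Bufetov \cite{Bu}, define a Markov operator on $X\times\Sigma$ by
\[Pu(x,\ell)=\frac1q\sum_{\ell'\neq\ell^{-1}}u(\ell^{-1}x,\ell').\]
If $f$ depends only on $x$, then $\pi(\sigma_n)f(x)=\frac1d\sum_\ell P^nf(x,\ell)$. The operator $P^j$ is a $\Sigma\times\Sigma$ matrix whose entries have the form $\pi(\alpha)$ with $0\leq\alpha\leq(d/q)\sigma_j$. In the regular representation the norm is monotone on positive measures. Hence $P^j$ has norm at most $C\rho_j$ on $\mathcal{H}\otimes\mathbb{C}^\Sigma$.

Apply Lemma \ref{filling} with $Q=I$ and with $E$ the conditional expectation onto $\TT\times\Sigma$. Averaging over $\ell$, we find for $f\geq 0$ that
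\begin{equation}\label{free}
\pi(\sigma_n)f\leq\pi(\sigma_n)Ef+2\lambda\quad\text{for all } n\geq 1,
\end{equation}
outside a set of measure at most $C\|f\|_1/\lambda$.

Next let $p_n$ be the image of $\sigma_n$ under $\phi$. The function $e^{i\theta\phi}$ is an eigenfunction of the adjacency operator of the tree, with eigenvalue $d-2+2\cos\theta\in[0,d]$. Write this eigenvalue as $q^s+q^{1-s}$, where $s=s(\theta)$ lies in $[0,1/2]$ or has real part $1/2$. If $b$ is a Busemann function vanishing at the identity, then $q^{-sb}$ has the same eigenvalue. Hence
\[\sum_kp_n(k)e^{ik\theta}=\psi_n(s(\theta)),\qquad\text{where }\ \psi_n(s)=\int q^{-sb}\,d\sigma_n.\]
Since $\psi_n(1/2)=\rho_n$ and $|b|\leq n$ on the sphere, Jensen's inequality gives (\ref{psi}) on $[0,1/2]$. Also $|\psi_n(s)|\leq\psi_n(\mathrm{Re}\,s)$. Near $0$ the function $s(\theta)$ is smooth and comparable to $\theta^2$, and on the rest of $[-\pi,\pi]$ its real part is bounded away from zero. Lemma \ref{fourier} gives $p_n(k)\leq C\sqrt n/(n+k^2)$.

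As in Lemma \ref{base}, it follows that $\sup_n\pi(\sigma_n)Ef$ is bounded by a constant times the ergodic maximal function of $Ef$ for the rotation. Together with (\ref{free}) this yields
\[\nu\Bigl\{\sup_n\pi(\sigma_n)|f|>\lambda\Bigr\}\leq C\|f\|_1/\lambda.\]

It remains to prove convergence on a dense subspace of $L^1(X)$. For $f\in\mathcal{H}$ we have $\sum_n\|\pi(\sigma_n)f\|_2^2\leq\|f\|_2^2\sum_n\rho_n^2<\infty$, so $\pi(\sigma_n)f\to 0$ almost everywhere. A nontrivial character of $\TT$ is multiplied by $\psi_n(s(\theta))$ for some $\theta\notin 2\pi\ZZ$, and this number tends to zero. These functions and the constants span a dense subspace.
\end{proof}

\end{document}
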